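\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\title{\textbf{Sharp local limit theorems for the process and its sojourn time\\ for pseudo-processes of arbitrary order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the pseudo-process driven by $\partial u/\partial t=\pm\partial^Nu/\partial x^N$ and let $T(t)$ be its sojourn time in $[0,+\infty)$. Cammarota and Lachal computed the joint density of $(T(t),X(t))$, in the sense of transforms for even $N$ and formally for odd $N$. We prove that their formula is the limit, at a fixed time, of the densities obtained by sampling $X$ at $n$ instants, for every $N$. For even $N$ the error is of exact order $1/n$ in each $L^q$. For odd $N$ convergence in $L^q$ holds if and only if $q>2-2/N$, and the error is of exact order $n^{-1/2+(N-1)/(Nq)}$. These results are proved for all real orders $\alpha>1$ and all admissible asymmetries. We also obtain locally uniform convergence from an arbitrary starting point.
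\end{abstract}

\begin{small}
\noindent\textbf{Keywords:} pseudo-process, sojourn time, local limit theorem, Wiener--Hopf factorization.

\noindent\textbf{AMS Subject Classification:} Primary 60G20; Secondary 60F05, 60G52, 42B20.
\end{small}

\section{Introduction}

Fix an integer $N\ge2$, and take $\kappa_N=(-1)^{1+N/2}$ for even $N$ and $\kappa_N\in\{-1,1\}$ for odd $N$. The fundamental solution of
\begin{equation}\label{EDP}
\frac{\partial u}{\partial t}=\kappa_N\frac{\partial^Nu}{\partial x^N}
\end{equation}
serves as the transition density of a Markov pseudo-process $X$. When $N>2$ this density changes sign, and there is no measure of finite variation on paths. The sojourn time $T(t)=\int_0^t\mathbf 1_{[0,+\infty)}(X(s))\dd s$ must therefore be defined by sampling. By scaling we may take $t=1$, and we set
$$
T_n=\frac1n\sum_{j=1}^n\mathbf 1_{[0,+\infty)}(X(j/n)),\qquad
f_n(s,x)=n\,\mathbb P_0\{T_n=s,\,X(1)\in\mathrm dx\}/\mathrm dx .
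$$

The law of $T(t)$ was found by Krylov \cite{kry} for even $N$, by Orsingher and Hochberg \cite{ors,ho} for small odd $N$, and by Lachal \cite{2003} in general. The couple $(T(t),X(t))$ was considered for $N=3,4$ in \cite{bho,bor}. Cammarota and Lachal \cite{cl1} then gave an explicit density $f(s,x)$ for this couple. For even $N$ they prove that the Laplace--Fourier transforms of the sampled laws, taken also with respect to $t$, converge, and they invert the limit. For odd $N$ the kernel is not integrable, and they present their computation as formal. In \cite{cl2} they treat an arbitrary starting point by solving the Feynman--Kac boundary value problem; see also the survey \cite{survey}. Lattice approximations for odd $N$ are constructed in \cite{ns}, and pseudo-processes of non-integer order appear in \cite{ot,mo}.

For signed laws, convergence of transforms does not even give weak convergence. Thus, beyond justifying the odd case, one would like to know whether $f_n$ actually tends to $f$, in which norms, and how fast. For ordinary random walks, related local theorems are due to Caravenna \cite{car} and Vatutin and Wachtel \cite{vw}; see \cite{tar} for expansions in the lattice case with finite variance. We know of no such result for $f_n$ when $N>2$.

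We answer these questions for the whole family of self-similar pseudo-processes of order $\alpha>1$ and positivity parameter $\rho$, where $\alpha|2\rho-1|\le1$. There are two regimes.
\begin{itemize}
\item In the \emph{parabolic case} $\alpha|2\rho-1|<1$, which contains all even $N$,
$$
\|f_n(s,\cdot)-f(s,\cdot)\|_q\asymp n^{-1}s^{\rho-2}(1-s)^{-\rho-1},
$$
uniformly in $n$, $s\in\{1/n,\dots,1-1/n\}$ and $q\in[1,\infty]$ (Theorem~\ref{th-par}).
\item In the \emph{dispersive case} $\alpha|2\rho-1|=1$, which contains all odd $N$, convergence in $L^q$ holds if and only if $q>2-2/\alpha$. Then, locally uniformly in $s\in(0,1)$,
$$
\|f_n(s,\cdot)-f(s,\cdot)\|_q\asymp n^{-\frac12+\frac{\alpha-1}{\alpha q}}
$$
(Theorem~\ref{th-dis}).
\end{itemize}

Several ingredients are classical. The factorization of the sampled law goes back to Sparre Andersen and Spitzer \cite{sa,spitzer}, and we derive it algebraically in the manner of Wendel \cite{wendel}. The factor $\Phi_0$ below is Darling's integral \cite{darling}. The rotation of contours that leads to it is used for stable processes in \cite{kw}, and Kuznetsov \cite{kuz} noted that the integral makes sense for $\alpha>2$. Coefficients are extracted as in singularity analysis \cite{fo}. The main work is to make this extraction uniform in the Fourier variable.

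The sections are arranged in the following way.
\begin{itemize}
\item Section~\ref{s-set} defines the sampled densities in both regimes, and Section~\ref{s-gen} evaluates their generating functions.
\item Sections~\ref{s-lambda} and~\ref{s-mu} invert these with respect to the Laplace variable $\lambda$ and the Fourier variable $\mu$. This gives the two main theorems.
\item Section~\ref{s-start} proves locally uniform convergence for an arbitrary starting point (Theorem~\ref{th-start}). No rate is claimed there.
\item Section~\ref{s-int} shows that for every integer $N$ the limit is the formula of \cite{cl1} (Theorem~\ref{th-int}), and gives examples.
\item The appendix (Section~\ref{s-app}) contains two technical estimates.
\end{itemize}

\section{Settings}\label{s-set}

We write $\hat g(\mu)=\int e^{i\mu x}g(x)\dd x$ and $\br\mu=1+|\mu|$. Positive constants $c,C$ depend only on $\alpha,\rho$ and on parameters declared fixed.

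\subsection{Settings for the pseudo-process}

Let $\alpha>1$ and $\alpha|2\rho-1|\le1$, so that $0<\rho<1$. Put
$$
\varphi=\pi(\tfrac12-\rho),\qquad\psi(\mu)=|\mu|^\alpha e^{i\alpha\varphi\operatorname{sgn}\mu},\qquad\hat p_t=e^{-t\psi}.
$$
The pseudo-process $X$ has transition density $p_t(x-y)$ from $y$ to $x$. Replacing $X$ by $-X$ exchanges $\rho$ with $1-\rho$ and the two half-lines. \emph{We therefore assume $\rho\le1/2$}, and we put $\rho_+=\rho$, $\rho_-=1-\rho$.

\begin{ex}\label{ex-int}
Let $\theta_1,\dots,\theta_N$ be the $N$th roots of $\kappa_N$, $J=\{j:\Re\theta_j>0\}$ and $K=\{k:\Re\theta_k<0\}$. Taking the product of the roots gives $\kappa_N=(-1)^{\#J-1}$. Hence the symbol $-\kappa_N(i\mu)^N$ of \eqref{EDP} is $\psi$ with $\alpha=N$ and $\rho=\#J/N$. It is parabolic for even $N$ and dispersive for odd $N$.
\end{ex}

Let $h=1/n$. Let $Q$ be the Fourier multiplier $Q(\mu)=e^{-h\psi(\mu)}$ on $L^2(\R)$, and let $P_+,P_-$ be the multiplications by $\mathbf 1_{[0,+\infty)},\mathbf 1_{(-\infty,0)}$. Denote by $H_{k,l}$ the coefficient of $z^kw^l$ in $Q\big((zP_++wP_-)Q\big)^{k+l}$, with $H_{k,l}=0$ if an index is negative. Proposition~\ref{p-gen} will show that $H_{k,l}g(x)=\int H_{k,l}(y,x)g(y)\dd y$ for $g\in C_c^\infty$, with a continuous kernel. For $k+l=n$ we define
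\begin{equation}\label{def-fn}
f_n(k/n;y,x)=n\,\mathbb P_y\{T_n=k/n,\,X(1)\in\mathrm dx\}/\mathrm dx=
\begin{cases}nH_{k-1,l}(y,x)&\text{if }x\ge0,\\ nH_{k,l-1}(y,x)&\text{if }x<0,\end{cases}
\end{equation}
and $f_n(s,x)=f_n(s;0,x)$.

\begin{rem}
In the parabolic case $p_h$ is bounded and integrable, so \eqref{def-fn} is the usual Markov rule: with $x_0=y$ and $x_n=x$, it equals
$$
n\int_{\R^{n-1}}\mathbf 1_{\{\#\{j\ge1:\,x_j\ge0\}=k\}}\prod_{j=1}^np_h(x_j-x_{j-1})\dd x_1\dots\mathrm dx_{n-1}.
$$
This remains true for odd $N$, and the integral still converges absolutely. Indeed $\psi(\mu)=i\mu^N$, so $e^xp_h(x)$ has Fourier transform $e^{-h\psi(\mu-i)}$ and is a Schwartz function. The weights $e^{x_j-x_{j-1}}$ telescope, and $Q$ acts on $L^2\cap L^1(e^x\mathrm dx)$ as the convolution by $p_h$.
\end{rem}

\subsection{Analytic settings}

Let $\varepsilon=\pi/(16\alpha)$ and $S=\{\mu\ne0:|\arg\mu|\le\varepsilon\}$. Extend $\psi$ analytically to $S\cup(-S)$. Let $L$ be the ray from $0$ to $e^{-i\varepsilon}\infty$ and
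$$
\omega(r)=\frac1{2\pi i}\Big(\frac1{r-e^{i\varphi}}-\frac1{r+e^{-i\varphi}}\Big).
$$
Then $|\omega(r)|\le C\br r^{-2}$ on $L$, $\int_L\omega=\rho$ and $\omega(0)=i\sin(\pi\rho)/\pi\neq0$. Let $g(z)=1/(\lambda+z)$ with $\lambda>0$ or, in the parabolic case, $g(z)=e^{-tz}$. For $\mu>0$,
\begin{equation}\label{rot}
\frac1{2\pi i}\int_\R\frac{g(\psi(\xi))}{\xi-\mu-i0}\dd\xi=\int_Lg((\mu r)^\alpha)\,\omega(r)\dd r .
\end{equation}
To see this, rotate the two half-lines to $\xi=\mu re^{-i\varphi}$ and $\xi=-\mu re^{i\varphi}$, $r\in L$. No pole is crossed, and $\Re\psi\ge0$ throughout.

On the convex set $\mathcal D=\{Z:\Re Z\ge-1,\ |\Im Z|\le5+\Re Z/2\}$, let $\LL(Z)=\log((1-e^{-Z})/Z)$ be the analytic branch with $\LL(0)=0$. There
\begin{equation}\label{ell}
|\LL(Z)+\log\br Z|\le C,\qquad|\LL'(Z)|+|\LL''(Z)|\le C/\br Z .
\end{equation}
For $0\le h\le1$ put $\chi_h(z)=(1-e^{-hz})/h$, with $\chi_0(z)=z$ and the convention $1/0=\infty$. The value $h=0$ always refers to the limiting objects. Put $\log\chi_h(z)=\log z+\LL(hz)$. By \eqref{ell},
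\begin{equation}\label{chi}
|\chi_h(z)|\asymp\min(|z|,1/h),\qquad|\chi_h'(z)/\chi_h(z)|\le C/|z|\qquad(hz\in\mathcal D).
\end{equation}
Let $\Omega_h=\{0\}\cup\{\lambda:|\arg\lambda|\le3\pi/4,\ h\Re\lambda\ge-1,\ h|\Im\lambda|\le4\}$. For $\lambda\in\Omega_h$, $\mu\in S$ and $r\in L$ we have $|\arg(\mu r)^\alpha|\le\pi/8$. Therefore
\begin{equation}\label{sum}
h(\lambda+(\mu r)^\alpha)\in\mathcal D,\qquad|\lambda+(\mu r)^\alpha|\asymp|\lambda|+|\mu r|^\alpha,
\end{equation}
and we can define the analytic functions
\begin{equation}\label{Phi}
\Phi_h(\lambda,\mu)=\exp\int_L\log\chi_h(\lambda+(\mu r)^\alpha)\,\omega(r)\dd r,\qquad
D_h(\lambda,\mu)=\int_L\LL\big(h(\lambda+(\mu r)^\alpha)\big)\,\omega(r)\dd r .
\end{equation}
We extend them to $\mu\in-S$ by the rule $\Phi_h(\lambda,\mu)=\overline{\Phi_h(\bar\lambda,-\bar\mu)}$, and to $\mu=0$ by continuity. Estimates for $\mu\in-S$ will follow from this symmetry without further mention. We have $\Phi_h=\Phi_0e^{D_h}$, $\Phi_h(\lambda,0)=\chi_h(\lambda)^\rho$ and
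\begin{equation}\label{scal}
\Phi_{h/s}(s\lambda,s^{1/\alpha}\mu)=s^\rho\Phi_h(\lambda,\mu),\qquad D_{h/s}(s\lambda,s^{1/\alpha}\mu)=D_h(\lambda,\mu).
\end{equation}
The next lemma is proved in the appendix.

\begin{lem}\label{l-Phi}
Uniformly in $h\in[0,1]$, $\lambda\in\Omega_h$ and $\mu\in S$,
\begin{gather}
|\Phi_h|\asymp\min(|\lambda|+|\mu|^\alpha,1/h)^\rho,\label{Pa}\\
|\partial_\lambda\log\Phi_h|\le C\min\big(|\lambda|^{-1},|\lambda|^{1/\alpha-1}|\mu|^{-1}\big),\qquad|\partial_\mu\log\Phi_h|\le C|\lambda|^{-1/\alpha},\label{Pb}\\
|\partial_\lambda D_h|+|\partial_\mu\partial_\lambda D_h|\le Ch.\label{Pc}
\end{gather}
In particular $|\partial_\lambda\log\Phi_h|\le C/\br\mu$ when $|\lambda|\ge1/2$.
\end{lem}

Finally, for $j=1,2$, let $\Gamma_j$ be the curve $\xi-\frac{ij\varepsilon}4\min(|\xi|,1)$, $\xi\in\R$. If $\mu$ lies between $\R$ and $\Gamma_2$ and makes the angle $\vartheta$ with the real axis, then $\Re\psi(\mu)\ge|\mu|^\alpha\sin(\alpha\vartheta)\ge0$. Thus, uniformly in $\rho$,
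\begin{equation}\label{damp}
1+\Re\psi(\mu)\ge c\br\mu^{\alpha-1}\qquad(\mu\in\Gamma_1\cup\Gamma_2).
\end{equation}
We set
$$
\II[\Lambda](y,x)=\frac1{4\pi^2i}\int_{\Gamma_1}\int_{\Gamma_2}e^{i\eta y-i\mu x}\,\frac{\Lambda(\mu,\eta)}{\eta-\mu}\dd\eta\dd\mu .
$$
Here $|\eta-\mu|\ge c(|\Re\eta-\Re\mu|+\min(1,|\mu|))$. Hence $\int_{\Gamma_2}\br\eta^{1-\alpha}|\eta-\mu|^{-1}|\mathrm d\eta|\le C(1+|\log|\mu||)$, and symmetrically. So $\II[\Lambda]$ converges absolutely, locally uniformly in $(y,x)$, as soon as
\begin{equation}\label{maj}
|\Lambda(\mu,\eta)|\le C\br\mu^{1-\alpha}\br\eta^{1-\alpha}\big(\br\mu^{-1}+\br\eta^{-1}\big).
\end{equation}

\section{Evaluation of the generating functions}\label{s-gen}

Put
\begin{equation}\label{G}
G_h^+(\lambda,\mu)=\frac1{\Phi_h(\lambda,\mu)},\qquad G_h^-(\lambda,\mu)=\frac{\Phi_h(\lambda,\mu)}{\chi_h(\lambda+\psi(\mu))}.
\end{equation}
For $h>0$, $z=e^{-h\lambda}$ and $\Re\lambda$ large, write $U_z^\pm(\mu)=h^{-\rho_\pm}G_h^\pm(\lambda,\mu)$. Expanding the logarithm in \eqref{Phi} gives, for $\mu\in S$,
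\begin{equation}\label{U}
U_z^+(\mu)=\exp\Big(\sum_{j\ge1}\frac{z^j}j\int_Le^{-jh(\mu r)^\alpha}\omega(r)\dd r\Big),\qquad U_z^+U_z^-(1-zQ)=1.
\end{equation}
We define $M_h^\pm$ by
\begin{equation}\label{M}
G_h^\pm(\lambda,\mu)=h\sum_{k\ge0}e^{-\lambda kh}M_h^\pm(kh,\mu).
\end{equation}

\begin{prop}\label{p-gen}
The operators $H_{k,l}$ have continuous kernels, given coefficientwise by
\begin{equation}\label{H}
\sum_{k,l}z^kw^lH_{k,l}(y,x)=\sum_lw^lp_{(l+1)h}(x-y)
+\II\big[(z-w)Q(\mu)Q(\eta)U_z^+(\mu)U_w^-(\mu)U_z^-(\eta)U_w^+(\eta)\big].
\end{equation}
For $s\in\{0,h,\dots,1\}$, $f_n(s,\cdot)$ defines a tempered distribution, and
\begin{equation}\label{SA}
\hat f_n(s,\mu)=M_h^+(s,\mu)\,M_h^-(1-s,\mu).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1.} Consider first the parabolic case. We work with formal power series whose coefficients are finite measures, the product being convolution. By \eqref{rot} and \eqref{U}, $U_z^\pm(\mu)$ is the Fourier transform of $U_z^\pm=\exp(\sum_jz^jP_\pm p_{jh}/j)$. This series and its inverse are equal to $\delta_0$ plus integrable functions carried by $\R_\pm$.

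The generating function of the laws started at $0$ is the unique solution of $Y=\delta_0+(zP_++wP_-)QY$. Take $Y=U_z^+U_w^-$. Then $(1-zQ)Y-\delta_0=U_w^-/U_z^--\delta_0$ is carried by $\R_-$, so $P_+(Y-\delta_0)=zP_+QY$. Likewise $P_-(Y-\delta_0)=wP_-QY$. This proves \eqref{SA}.

\textbf{Step 2.} The series $H=\sum z^kw^lH_{k,l}(y,\cdot)$ satisfies $(1-zQ)P_+H+(1-wQ)P_-H=Q\delta_y$. Multiplying by $U_z^-U_w^+$ gives
$$
\frac{U_w^+}{U_z^+}P_+H+\frac{U_z^-}{U_w^-}P_-H=W,\qquad W=U_z^-U_w^+Q\delta_y .
$$
The two terms on the left are carried by opposite half-lines. Hence $P_+H=(1-wQ)U_z^+U_w^-P_+W$. Since $(1-wQ)H=Q\delta_y+(z-w)QP_+H$, we get
$$
H=\frac{Q\delta_y}{1-wQ}+(z-w)QU_z^+U_w^-P_+W .
$$
Now $\widehat{P_+W}(\mu)=\frac1{2\pi i}\int_\R\hat W(\eta)(\eta-\mu-i0)^{-1}\dd\eta$. By \eqref{U}, each coefficient of $U^\pm_z$ is bounded and analytic between $\R$ and $\Gamma_2$, and $Q$ decays rapidly there. We move $\eta$ to $\Gamma_2$. The resulting function of $\mu$ is $O(1+|\log|\mu||)$ between $\R$ and $\Gamma_1$, so we can move $\mu$ to $\Gamma_1$ in the Fourier inversion formula. This yields \eqref{H}.

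\textbf{Step 3.} Let $\rho$ decrease to its dispersive value, $h$ being fixed. The operators $Q$, and hence $H_{k,l}$, converge strongly. The coefficients of $U_z^\pm$ converge boundedly on $\R\cup\Gamma_1\cup\Gamma_2$. By \eqref{damp} and dominated convergence, each coefficient on the right of \eqref{H} converges locally uniformly; here we write $p_t(x)=\frac1{2\pi}\int_{\Gamma_1}e^{-i\mu x-t\psi(\mu)}\dd\mu$. Thus \eqref{H} holds in the limit. The right-hand side of \eqref{SA} converges boundedly, so \eqref{SA} holds as well.
\end{proof}

\section{Inverting with respect to $\lambda$}\label{s-lambda}

For $0<\delta\le1/4$ and $\sigma\ge1$, let $\WW_h$ be the wedge $\lambda=\sigma-\delta|\tau|+i\tau$, $|\tau|\le\pi/h$. It lies in $\Omega_h\cap\{|\lambda|\ge1/2\}$. By analytic continuation of \eqref{U}, $G_h^\pm$ takes the same values on the two half-lines $\Im\lambda=\pm\pi/h$, $\Re\lambda\ge-1/h$. So, for $\sigma$ large enough depending on $\mu$, Cauchy's formula gives
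\begin{equation}\label{inv}
M_h^\pm(s,\mu)=\frac1{2\pi i}\int_{\WW_h}e^{s\lambda}G_h^\pm(\lambda,\mu)\dd\lambda\qquad(s=kh).
\end{equation}
For $h=0$ and $s>0$ we take \eqref{inv} as the definition of $M_0^\pm$. This is the inverse Laplace transform of $G_0^\pm$. By \eqref{scal},
\begin{equation}\label{scalM}
M_h^\pm(s,\mu)=s^{\rho_\pm-1}M_{h/s}^\pm(1,s^{1/\alpha}\mu).
\end{equation}
It is therefore enough to study $s=1$ and $h\in\{0,1,\frac12,\frac13,\dots\}$.

For a locally Lipschitz function of the real variable $\mu$, we write $g=O_1(b)$ if $|g|+\br\mu|g'|\le Cb$. We call $\mu$ a \emph{low frequency} if $h|\mu|^\alpha\le1/10$, and we put
$$
m=\min(\br\mu^\alpha,1/h),\qquad d=D_h(0,\mu).
$$
Both $d$ and the notion of low frequency are invariant under the rescaling in \eqref{scalM}.

\begin{lem}\label{l-low}
There is a smooth even function $\zeta$, equal to $0$ on $[-2,2]$ and to $1$ near infinity, with the following property. Let $V_h=0$ in the parabolic case and $V_h(\mu)=\zeta(\mu)\Phi_h(-\psi(\mu),\mu)$ in the dispersive case. Write
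$$
M_h^+(1,\mu)=I_h^+(\mu),\qquad M_h^-(1,\mu)=I_h^-(\mu)+V_h(\mu)e^{-\psi(\mu)} .
$$
Then, at low frequencies and uniformly in $h$,
\begin{gather}
I_h^\pm=O_1(\br\mu^{-1}m^{-\rho_\pm}),\label{I1}\\
e^{\pm d}I_h^\pm-I_0^\pm=O_1(h\br\mu^{\alpha-1-\alpha\rho_\pm}),\label{I2}\\
V_0=O_1(\br\mu^{\alpha\rho}),\qquad e^{-d}V_h-V_0=O_1(h\br\mu^{\alpha+\alpha\rho}).\label{I3}
\end{gather}
Estimate \eqref{I1} holds at all frequencies, except for $I_h^-$ in the dispersive case.
\end{lem}

The factors $e^{\pm d}$ cancel in the product \eqref{SA}. This cancellation is what allows a rate as fast as $1/n$.

\begin{proof}
\textbf{Step 1: the contour.} In the parabolic case choose a sector $S'\subset S$ around $\R_+$ on which $\Re\psi\ge c|\psi|$, and take $\delta$ small. In the dispersive case take $S'=S$ and $\delta=1/4$, and assume $h|\mu|^\alpha\le1/5$. The direction of $-\psi(\mu)$ is then within $\pi/16<\arctan\delta$ of $-i$. So in both cases it stays away from the two directions of the wedge.

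Fix a large $R_0\ge1$. For $\mu\in S'$ with $|\mu|\ge R_0$ we use $\sigma=1$. For real $\mu$ with $|\mu|\le3R_0$ we use a large constant $\sigma$. In each situation $|\lambda+\psi|\ge c(|\lambda|+|\mu|^\alpha)$ on $\WW_h$. It follows that
\begin{equation}\label{den}
|\chi_h(\lambda+\psi)|\ge cm,\qquad|(\chi_h'/\chi_h)(\lambda+\psi)|\le C\br\mu^{-\alpha}\qquad(\lambda\in\WW_h).
\end{equation}
Indeed, let $Z=h(\lambda+\psi)$. If $h|\mu|^\alpha\le1/5$, then $Z\in\mathcal D$ and \eqref{chi} applies. Otherwise we are in the parabolic case, and $\Re Z\ge h\Re\psi-\pi\delta\ge ch|\mu|^\alpha$, which gives \eqref{den} directly.

The same alternative shows that the only possible pole of $G_h^-$ to the right of $\WW_h$, in the strip $|\Im\lambda|\le\pi/h$, is $-\psi(\mu)$. It lies there exactly when we are in the dispersive case with $\sigma=1$. Its contribution is then $\Phi_h(-\psi,\mu)e^{-\psi}$. The bounds \eqref{I3}, without derivatives, follow from \eqref{Pa} and \eqref{Pc}. It remains to estimate the integrals over $\WW_h$.

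\textbf{Step 2: the size.} By Lemma~\ref{l-Phi} and \eqref{den}, on $\WW_h$,
$$
|G_h^\pm|\le C|\lambda|m^{-\rho_\pm},\qquad|\partial_\lambda\log G_h^\pm|\le C/\br\mu .
$$
Integrating by parts gives $\int_{\WW_h}e^\lambda G_h^\pm=-\int_{\WW_h}e^\lambda\partial_\lambda G_h^\pm$, because the boundary terms cancel by periodicity. This is $O(\br\mu^{-1}m^{-\rho_\pm})$.

\textbf{Step 3: the comparison.} Let $h|\mu|^\alpha\le1/5$. We have $e^{\pm d}G_h^\pm=G_0^\pm(1+E^\pm)$, where
$$
1+E^+=e^{d-D_h(\lambda,\mu)},\qquad1+E^-=e^{D_h(\lambda,\mu)-d-\LL(Z)}.
$$
Since $h|\lambda|\le C$ on $\WW_h$, \eqref{ell} and \eqref{Pc} give $|E^\pm|\le Ch(|\lambda|+|\mu|^\alpha)$ and $|\partial_\lambda E^\pm|\le Ch$. Hence
$$
|\partial_\lambda(G_0^\pm E^\pm)|\le C|\lambda|^2h\br\mu^{\alpha-1-\alpha\rho_\pm}.
$$
Integrate $e^\lambda G_0^\pm E^\pm$ by parts over $\WW_h$. The boundary terms, and the integral of $e^\lambda G_0^\pm$ over $\WW_0\setminus\WW_h$, are $O(e^{-c/h})$. They are negligible because $h\br\mu^{\alpha-1-\alpha\rho_\pm}\ge ch^2$. This gives the bound in \eqref{I2}.

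\textbf{Step 4: the derivatives.} For real $\mu\ge2R_0$, the bounds above hold on a complex disc of radius $c\mu$ around $\mu$, and Cauchy's inequality applies. For $|\mu|\le3R_0$ we differentiate under the integral sign. There $|\partial_\mu\log G_h^\pm|\le C$ and $|\partial_\mu E^\pm|\le Ch|\lambda|$, by \eqref{Pb}, \eqref{Pc} and \eqref{den}. It remains to choose $\zeta=0$ for $|\mu|\le2R_0$ and $\zeta=1$ for $|\mu|\ge3R_0$.
\end{proof}

The next two lemmas are needed only in the dispersive case.

\begin{lem}\label{l-as}
As $\mu\to+\infty$ and $h\to0$, the value $h=0$ being allowed,
$$
\mu\,\Phi_h(0,\mu)M_h^+(1,\mu)\longrightarrow c_*:=\omega(0)\Gamma(1+1/\alpha)\ne0 .
$$
\end{lem}

\begin{proof}
After an integration by parts, with $\sigma=1$, the left-hand side becomes
$$
\frac1{2\pi i}\int_{\WW_h}e^\lambda\,\frac{\Phi_h(0,\mu)}{\Phi_h(\lambda,\mu)}\Big(\int_L\frac{\chi_h'}{\chi_h}(\lambda+r^\alpha)\,\omega(r/\mu)\dd r\Big)\mathrm d\lambda .
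$$
The ratio is bounded by \eqref{Pa}. It tends to $1$, since by \eqref{Pb} its logarithm is $O(|\lambda|^{1/\alpha}/\mu)$. By \eqref{chi}, the inner integral is bounded and tends to
$$
\omega(0)\int_L\frac{\mathrm dr}{\lambda+r^\alpha}=c_*\Gamma(1-1/\alpha)\lambda^{1/\alpha-1}.
$$
We conclude by dominated convergence and Hankel's formula.
\end{proof}

\begin{lem}\label{l-high}
For $h>0$ we have $M_h^-(lh,\mu)=\sum_{j=0}^lc_j(\mu)e^{-(l-j)h\psi(\mu)}$, where $c_0=h^{-\rho}$. When $h|\mu|^\alpha$ is bounded below,
$$
c_j=O_1\big(h^{-\rho}j^{-1-1/\alpha}(h^{1/\alpha}|\mu|)^{-1}\big)\qquad(j\ge1).
$$
\end{lem}

\begin{proof}
Write $\Phi_h=\sum_jc_je^{-\lambda jh}$. The identity follows from \eqref{G} and \eqref{M}. With $s=jh$ and $\sigma=1$, Cauchy's formula and \eqref{scal} give
$$
c_j=\frac{hs^{-1-\rho}}{2\pi i}\int_{\WW_{1/j}}e^\lambda\Phi_{1/j}(\lambda,s^{1/\alpha}\mu)\dd\lambda .
$$
Integrating by parts and using Lemma~\ref{l-Phi}, we see that the integral is $O(j^\rho/|s^{1/\alpha}\mu|)$ for all $\mu\in S$. Cauchy's inequality gives the bound on the derivative.
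\end{proof}

\section{Inverting with respect to $\mu$}\label{s-mu}

From now on $u=1-s$ and $\bb(s)=s^{\rho-1}u^{-\rho}$. For $0<s<1$ we define the limiting density by
\begin{equation}\label{f}
\hat f(s,\mu)=M_0^+(s,\mu)\,M_0^-(u,\mu).
\end{equation}
By Lemma~\ref{l-low} this function of $\mu$ is in $L^2$. The proofs below show that $f(s,\cdot)$ is bounded and continuous.

\subsection{The parabolic case}

\begin{teo}\label{th-par}
Assume $\alpha|2\rho-1|<1$. For all $n\ge2$, $s\in\{1/n,\dots,1-1/n\}$ and $1\le q\le\infty$,
$$
\frac cn\,s^{\rho-2}(1-s)^{-\rho-1}\le\|f_n(s,\cdot)-f(s,\cdot)\|_q\le\frac Cn\,s^{\rho-2}(1-s)^{-\rho-1}.
$$
\end{teo}

\begin{proof}
\textbf{Step 1: the upper bound.} Put $\Delta=h\bb(s)/(su)$ and $\beta=\min(1,\alpha\rho)$. We claim that
\begin{equation}\label{err}
\hat f_n-\hat f=O_1(\Delta\br\mu^{-1-\beta})\qquad(\mu\in\R).
\end{equation}
Suppose $s\le1/2$. The other case is obtained by exchanging $(s,\rho_+)$ and $(u,\rho_-)$. Let $a=\br{s^{1/\alpha}\mu}$, so that $s\br\mu^\alpha\le a^\alpha\le\br\mu^\alpha$.

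At low frequencies write $\hat f_n=(e^dM_h^+)(e^{-d}M_h^-)$. By \eqref{scalM}, \eqref{I1} and \eqref{I2},
$$
\hat f_n-\hat f=O_1\Big(\bb(s)\Big[\frac hsa^\alpha+h\br\mu^\alpha\Big]a^{-1-\alpha\rho_+}\br\mu^{-1-\alpha\rho_-}\Big)
=O_1\Big(\frac\Delta{a\br\mu}\Big(\frac a{\br\mu}\Big)^{\alpha\rho_-}\Big).
$$
At the other frequencies, \eqref{I1} shows that $\hat f_n$ and $\hat f$ are each $O_1(\bb(s)(h/s)^{\rho_+}h^{\rho_-}/(a\br\mu))$. This gives the same bound, because $(h/s)^{\rho_+}h^{\rho_-}=(h/s)s^{\rho_-}$. Finally $a^{-1}(a/\br\mu)^{\alpha\rho_-}\le\br\mu^{-\beta}$, which proves \eqref{err}.

The upper bound follows for $q=\infty$ by integrating \eqref{err}. For $q=1$ it follows from Carlson's inequality
\begin{equation}\label{carl}
\|g\|_1\le C\|\hat g\|_2^{1/2}\|\hat g'\|_2^{1/2},
\end{equation}
and for the other $q$ from H\"older's inequality.

\textbf{Step 2: the lower bound.} We have $G_h^\pm(\lambda,0)=\chi_h(\lambda)^{-\rho_\pm}$. With $s=kh$ and $u=lh$, this gives
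\begin{equation}\label{beta}
\hat f(s,0)=\frac{\sin\pi\rho}\pi\,\bb(s),\qquad
\frac{\hat f_n(s,0)}{\hat f(s,0)}=\frac{\Gamma(k+\rho_+)}{k^{\rho_+}\Gamma(k)}\cdot\frac{\Gamma(l+\rho_-)}{l^{\rho_-}\Gamma(l)} .
\end{equation}
The first factor on the right is less than $1$, by strict log-convexity of $\Gamma$, and equals $1-\rho(1-\rho)/(2k)+O(k^{-2})$. So it is at most $1-c/k$. Likewise the second is at most $1-c/l$. Hence $\hat f(s,0)-\hat f_n(s,0)\ge c\Delta$. By the derivative bound in \eqref{err}, $\Re(\hat f-\hat f_n)\ge c\Delta/2$ on a fixed neighbourhood of $0$. Pair $f-f_n$ with a fixed nonzero Schwartz function whose Fourier transform is nonnegative and supported in this neighbourhood. H\"older's inequality gives the lower bound.
\end{proof}

\begin{cor}\label{c-par}
In the parabolic case,
$$
\frac1n\sum_{k=1}^{n-1}\|f_n(k/n,\cdot)-f(k/n,\cdot)\|_1\asymp n^{-\min(\rho,1-\rho)},
$$
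and the laws of $(T_n,X(1))$ are bounded in total variation. For every bounded Borel function $F(s,x)$ which is continuous in $s$,
\begin{equation}\label{weak}
\mathbb E_0[F(T_n,X(1))]\longrightarrow\int_0^1\Big(\int_\R F(s,x)f(s,x)\dd x\Big)\mathrm ds .
\end{equation}
\end{cor}

\begin{proof}
The first claim follows by summation. By \eqref{I1} and \eqref{carl}, the functions $M_h^\pm(1,\cdot)$ are Fourier transforms of functions bounded in $L^1$. So the values $T_n=0$ and $T_n=1$ carry total variation $O(h^\rho+h^{1-\rho})$. Moreover, by \eqref{scalM}, the map $s\mapsto f(s,\cdot)$ is continuous into $L^1$, with norm $O(\bb(s))$. The Riemann sums of the right-hand side of \eqref{weak} therefore converge.
\end{proof}

\subsection{The dispersive case}

Here $\psi(\mu)=i|\mu|^\alpha\operatorname{sgn}\mu$. Put
$$
\gamma=\frac12-\frac{\alpha-1}{\alpha q},
$$
so that $\gamma>0$ if and only if $q>2-2/\alpha$.

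\begin{teo}\label{th-dis}
Assume $\alpha|2\rho-1|=1$. Fix $q\in[1,\infty]$ and $s_0\in(0,1/2)$. The following holds for all large $n$ and all $s=k/n\in[s_0,1-s_0]$.
\begin{enumerate}
\item[(i)] If $q>2-2/\alpha$, then $cn^{-\gamma}\le\|f_n(s,\cdot)-f(s,\cdot)\|_q\le Cn^{-\gamma}$.
\item[(ii)] If $q\le2-2/\alpha$, then $c\le\|f_n(s,\cdot)-f(s,\cdot)\|_q\le\infty$.
\end{enumerate}
Moreover, for any $s\in(0,1)$, $f(s,\cdot)\in L^q$ if and only if $q>2-2/\alpha$.
\end{teo}

\begin{proof}
Use a smooth partition of unity in $\mu$, with one block supported in $|\mu|\le2$, labelled $R=1$, and blocks supported in $R/2\le|\mu|\le2R$ for $R=2,4,\dots$ By Lemma~\ref{l-osc}, the block $R$ of a term $O_1(B)e^{-v\psi}$ contributes at most
\begin{equation}\label{block}
CBR^{1-1/q}(1+vR^\alpha)^{1/q-1/2}
\end{equation}
to the $L^q$ norm. For $v\asymp1$ this is of order $BR^{1-\alpha\gamma}$.

\textbf{Step 1: the upper bound.} Let $\gamma>0$. By Lemma~\ref{l-low},
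$$
\hat f=O_1(\br\mu^{-2-\alpha})+O_1(\br\mu^{-1})e^{-u\psi}.
$$
So the block $R$ of $f$ has norm $O(R^{-\alpha\gamma})$. In particular $f(s,\cdot)\in L^q$, and the case $q=\infty$ shows that it is continuous. At low frequencies the same lemma gives
$$
\hat f_n-\hat f=O_1(h\br\mu^{-2})+O_1(h\br\mu^{\alpha-1})e^{-u\psi}.
$$
Since $\gamma\le1/2$, the blocks with $h(2R)^\alpha\le1/10$ contribute at most $C\sum hR^{\alpha(1-\gamma)}\le Ch^\gamma$.

On the remaining blocks $hR^\alpha\ge c$, and $M_h^+(s,\mu)=O_1(h^\rho/R)$ by \eqref{I1}. We expand $M_h^-(u,\mu)$, where $u=lh$, by Lemma~\ref{l-high}. For $j\le l/2$, the $j$th term of $\hat f_n$ has $B=(1+j)^{-1-1/\alpha}/R$ and $v\asymp1$. These terms contribute $O(R^{-\alpha\gamma})$. For $j>l/2$ we have $B=h/R^2$ and $v=(l-j)h$. By \eqref{block} these terms contribute at most
$$
CR^{-1-1/q}\,h\sum_{j'=0}^n(1+j'hR^\alpha)^{1/q-1/2}\le C(hR^{-1}+R^{-1-\alpha\gamma}).
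$$
Summing over $R\ge ch^{-1/\alpha}$, for both $f_n$ and $f$, gives $O(h^\gamma)$.

\textbf{Step 2: the leading oscillation.} For $0\le v\le1/10$ let $\Theta(v)=\Phi_v(-i,1)/\Phi_v(0,1)$. This function is continuous and does not vanish. By \eqref{scal}, $\Phi_h(-\psi(\mu),\mu)/\Phi_h(0,\mu)=\Theta(h\mu^\alpha)$ for $\mu>0$. Lemmas~\ref{l-low} and~\ref{l-as} therefore give
\begin{equation}\label{lead}
\begin{aligned}
\hat f_n(s,\mu)&=c_*s^{-1-1/\alpha}\mu^{-1}e^{-u\psi(\mu)}\big(\Theta(h\mu^\alpha)+o(1)\big),\\
\hat f(s,\mu)&=c_*s^{-1-1/\alpha}\mu^{-1}e^{-u\psi(\mu)}\big(\Theta(0)+o(1)\big),
\end{aligned}
\end{equation}
as $\mu\to+\infty$ through low frequencies, uniformly in $s\in[s_0,1-s_0]$. Since $\LL'(0)=-1/2$, dominated convergence gives
$$
\Theta(v)/\Theta(0)=e^{D_v(-i,1)-D_v(0,1)}=1+i\rho v/2+o(v)\qquad(v\to0).
$$
So we can fix $v_0\in(0,1/10)$ with $\Theta(v_0)\ne\Theta(0)$.

\textbf{Step 3: the lower bounds.} Let $g_0\ge0$ be a smooth bump supported close to $1$, and define $g_R$ by $\hat g_R(\mu)=g_0(\mu/R)e^{-u\psi(\mu)}$. By \eqref{block}, applied with the conjugate exponent $q'$, we have $\|g_R\|_{q'}\le CR^{\alpha\gamma}$. Take $R=(v_0/h)^{1/\alpha}$. By \eqref{lead} and Parseval's formula, the pairing of $f_n-f$ with $\bar g_R$ equals
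$$
\frac{c_*s^{-1-1/\alpha}}{2\pi}\int g_0(\xi)\big(\Theta(v_0\xi^\alpha)-\Theta(0)\big)\frac{\mathrm d\xi}\xi+o(1),
$$
which is bounded away from $0$. Thus $\|f_n-f\|_q\ge ch^\gamma$ for every $q$. This completes (i) and (ii).

Likewise $\int f\bar g_R$ has a nonzero limit as $R\to\infty$. If $\gamma\le0$, then $q<\infty$ and $(g_R)_{R\ge1}$ is bounded in $L^{q'}$. Now $\int g\bar g_R\to0$ for Schwartz functions $g$, hence by density for all $g\in L^q$. So $f(s,\cdot)\notin L^q$.
\end{proof}

\begin{cor}
In the dispersive case, \eqref{weak} holds for $F(s,x)=F_0(s)g(x)$ with $F_0\in C[0,1]$ and $g\in C_c^\infty(\R)$.
\end{cor}

\begin{proof}
Lemmas~\ref{l-low} and~\ref{l-high} and \eqref{Pa} give $|M_h^+(1,\mu)|\le C$ and $|M_h^-(1,\mu)|\le C\br\mu^{\alpha\rho}$ at all frequencies. So $|\hat f_n|+|\hat f|\le C\bb(s)\br\mu^{\alpha\rho}$ for $0<s<1$, while the values $s=0,1$ contribute $O(h^\rho)$. The neighbourhoods of $0$ and $1$ are thus uniformly negligible. On the rest we apply Theorem~\ref{th-dis} with $q=\infty$.
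\end{proof}

\begin{rem}
At a general time $t$, the limiting density has Fourier transform $M_0^+(s,\mu)M_0^-(t-s,\mu)$. Its three-parameter transform is therefore
$$
\int_0^\infty e^{-\lambda t}\,\mathbb E_0\big[e^{i\mu X(t)-\nu T(t)}\big]\dd t=\frac{\Phi_0(\lambda,\mu)}{(\lambda+\psi(\mu))\,\Phi_0(\lambda+\nu,\mu)} .
$$
By \eqref{prod} below, this reduces to the transform of \cite{cl1} for equation \eqref{EDP}. The first formula in \eqref{beta} is the Beta law of \cite{kry,2003}.
\end{rem}

\section{Arbitrary starting point}\label{s-start}

For L\'evy processes, Wiener--Hopf formulas with an arbitrary starting point are given at an exponential time in \cite{wzy}. Here we pass to the limit in \eqref{H} at a fixed time. Let $\PP_h$ be the curve $\lambda=1-\delta|\tau|^{1-1/\alpha}+i\tau$, $|\tau|\le\pi/h$. It lies in $\Omega_h\cap\{|\lambda|\ge1/2\}$.

\begin{lem}\label{l-P}
Let $\delta$ be small enough. If $\mu\in\Gamma_1\cup\Gamma_2$, $|\Im\lambda|\le\pi/h$, and $\lambda$ lies on $\PP_h$ or to its right, then
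$$
|Q(\mu)/\chi_h(\lambda+\psi(\mu))|\le Ce^{h\Re\lambda}\br\mu^{1-\alpha}.
$$
\end{lem}

\begin{proof}
With $Z=h(\lambda+\psi)$ we must show that $|e^Z-1|\ge ch\br\mu^{\alpha-1}$; the case $h=0$ follows in the limit. If $|\Im\lambda|\le2\br\mu^\alpha$, then \eqref{damp} gives $\Re(\lambda+\psi)\ge(c-2\delta)\br\mu^{\alpha-1}$, and $|e^Z-1|\ge\Re Z$. Otherwise $h\br\mu^\alpha\le|\Im Z|\le3\pi/2$, and $|e^Z-1|\ge c|\Im Z|$.
\end{proof}

We fix such a $\delta$. With $Q=1$ when $h=0$, put
$$
\Xi_h(a,b)=(\chi_h(b)-\chi_h(a))\,Q(\mu)Q(\eta)\,G_h^+(a,\mu)G_h^-(b,\mu)G_h^-(a,\eta)G_h^+(b,\eta).
$$

\begin{teo}\label{th-start}
In both the parabolic and the dispersive case, $f_n(k/n;y,x)-f(k/n;y,x)\to0$ uniformly for $(k/n,y,x)$ in compact subsets of $(0,1)\times\R^2$, where $f$ is the continuous function
$$
f(s;y,x)=\II\Big[\frac1{(2\pi i)^2}\int_{\PP_0}\int_{\PP_0}e^{sa+(1-s)b}\,\Xi_0(a,b)\dd a\dd b\Big](y,x).
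$$
Moreover, for each fixed $\nu\ge0$, locally uniformly in $(y,x)$,
$$
\mathbb E_y\big[e^{-\nu T_n};X(1)\in\mathrm dx\big]/\mathrm dx\longrightarrow p_1(x-y)+\II\Big[\frac1{2\pi i}\int_{\PP_0}e^b\,\Xi_0(b+\nu,b)\dd b\Big](y,x).
$$
\end{teo}

The second statement also accounts for the values $s=0$ and $s=1$, where the law can have atoms when $y\ne0$.

\begin{proof}
Put $z=e^{-ha}$ and $w=e^{-hb}$. The argument of $\II$ in \eqref{H} is then $\Xi_h/h$. By Lemma~\ref{l-P} we may extract coefficients along $\PP_h$. For $k,l\ge1$ this gives
$$
\frac1hH_{k,l}=\II\Big[\frac1{(2\pi i)^2}\int_{\PP_h}\int_{\PP_h}e^{kha+lhb}\,\Xi_h(a,b)\dd a\dd b\Big].
$$
Setting instead $z=we^{-\nu h}$, we get
$$
\sum_{k+l=n-1}e^{-\nu kh}H_{k,l}=p_1(x-y)+\II\Big[\frac1{2\pi i}\int_{\PP_h}e^{(1-h)b}\,\Xi_h(b+\nu,b)\dd b\Big].
$$
Let $h\to0$, and in the first formula let $kh\to s\in(0,1)$ and $lh\to1-s$. For fixed $\mu,\eta$, we have $\Xi_h\to\Xi_0$ with a polynomial bound in $(a,b)$, while the exponentials decay faster than any power along the contours. So both brackets converge pointwise. In view of \eqref{def-fn}, it suffices to show that they satisfy \eqref{maj} uniformly.

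Write $\Xi_h=\Xi_h^0\Pi_h$, where
$$
\Xi_h^0=\frac{(\chi_h(b)-\chi_h(a))Q(\mu)Q(\eta)}{\chi_h(a+\psi(\eta))\,\chi_h(b+\psi(\mu))},\qquad
\Pi_h=\frac{\Phi_h(a,\eta)}{\Phi_h(b,\eta)}\,\frac{\Phi_h(b,\mu)}{\Phi_h(a,\mu)} .
$$
Integrate $\partial_\lambda\Phi_h$ from $b$ to $a$, along $\PP_h$ or along the segment $[b,b+\nu]$. Lemma~\ref{l-Phi} gives
$$
|\Pi_h-1|\le C(|a|+|b|)^4\big(\br\mu^{-1}+\br\eta^{-1}\big).
$$
Together with Lemma~\ref{l-P}, this shows that the contributions of $\Xi_h^0(\Pi_h-1)$ satisfy \eqref{maj}.

The contributions of $\Xi_h^0$ are coefficients of geometric series. They are respectively
$$
Q(\eta)^kQ(\mu)^l\,\frac{Q(\mu)-Q(\eta)}h\qquad\text{and}\qquad(e^{-\nu h}-1)\sum_{j=1}^{n-1}e^{-\nu(j-1)h}Q(\eta)^jQ(\mu)^{n-j}.
$$
The first decays rapidly in $\mu$ and $\eta$, by \eqref{damp} and the bound $|Q(\mu)-Q(\eta)|\le h|\psi(\mu)-\psi(\eta)|$. In the second, the terms with $j\ge n/2$ total at most $Ce^{-\Re\psi(\eta)/2}\br\mu^{1-\alpha}$, because $h\sum_{j=1}^n|Q(\mu)|^j\le\min(1,1/\Re\psi(\mu))$. The other terms are bounded symmetrically. So \eqref{maj} holds.
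\end{proof}

\section{Integer orders}\label{s-int}

We return to \eqref{EDP} and the notation of Example~\ref{ex-int}. As in \cite{cl1}, put
$$
A_j=\prod_{j'\in J\setminus\{j\}}\frac{\theta_{j'}}{\theta_{j'}-\theta_j},\qquad
B_k=\prod_{k'\in K\setminus\{k\}}\frac{\theta_{k'}}{\theta_{k'}-\theta_k},\qquad
\beta_{-m}=\sum_{k\in K}B_k\theta_k^{-m},
$$
and $E_{1,\beta}(z)=\sum_{r\ge0}z^r/\Gamma(r+\beta)$. Both sets of roots are stable under conjugation, so partial fractions give
\begin{equation}\label{pf}
\frac1{\prod_J(1-\theta_jz)}=\sum_{j\in J}\frac{A_j\theta_j}{\theta_j-z},\qquad\prod_{j\in J}(1-\theta_jz)=\sum_{m=0}^{\#J}\beta_{-m}z^m .
\end{equation}
For the second identity, expand at $0$ the analogue of the first for $K$, and use $\prod_{J\cup K}(1-\theta_jz)=1-\kappa_Nz^N$.

\begin{teo}\label{th-int}
For every $N\ge2$, even or odd, the limit in Theorems~\ref{th-par} and~\ref{th-dis} is given by the formulas of \cite{cl1}. Namely, for $x\ge0$ and $u=1-s$,
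\begin{equation}\label{CL}
f(s,x)=\frac{Ni}{2\pi}\sum_{m=0}^{\#J}\beta_{-m}u^{\frac{m-\#J}N}\int_0^\infty\xi^{m+\#K}e^{-s\xi^N}\mathcal J_m(x\xi)\,E_{1,\frac{m+\#K}N}(-u\xi^N)\dd\xi,
\end{equation}
where
$$
\mathcal J_m(z)=\sum_{j\in J}A_j\theta_j^{m+1}\Big(e^{-i\pi\frac{\#J-m-1}N}e^{-\theta_je^{i\pi/N}z}-e^{i\pi\frac{\#J-m-1}N}e^{-\theta_je^{-i\pi/N}z}\Big).
$$
For $x\le0$ one replaces $(x,s,u,\theta,J,K)$ by $(-x,u,s,-\theta,K,J)$ on the right-hand side.
\end{teo}

\begin{proof}
\textbf{Step 1.} We have $1/(\lambda+\psi(\xi))=\sum_{j=1}^N\partial_\lambda\log(\lambda^{1/N}-i\xi\theta_j)$. The Cauchy integral in \eqref{rot} retains the terms whose pole is in the lower half-plane, that is, those with $j\in J$. The right-hand side of \eqref{rot} is $\partial_\lambda\log\Phi_0$. Since $\Phi_0\sim\lambda^\rho$ as $\lambda\to+\infty$, we obtain
\begin{equation}\label{prod}
\Phi_0(\lambda,\mu)=\prod_{j\in J}(\lambda^{1/N}-i\mu\theta_j).
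\end{equation}

\textbf{Step 2.} For $\mu\in\Gamma_1$, Lemma~\ref{l-P} allows us to replace $\WW_0$ in \eqref{inv} by $\PP_0$ or by $\PP_0+1$. On these curves $|b+\psi(\mu)|\ge\max(c,|\mu|^N-|b|)$, so $|G_0^+(a,\mu)G_0^-(b,\mu)|\le C|b|^2\br\mu^{-N}$.

By the proof of Lemma~\ref{l-low}, $\hat f(s,\cdot)$ is analytic and polynomially bounded between $\R$ and $\Gamma_1$. Testing against $C_c^\infty$ functions, we may therefore perform the Fourier inversion along $\Gamma_1$. Fubini's theorem gives
$$
f(s,x)=\frac1{(2\pi i)^2}\int_{\PP_0}\int_{\PP_0+1}e^{sa+ub}F(a,b)\dd b\dd a,\qquad
F(a,b)=\frac1{2\pi}\int_{\Gamma_1}e^{-i\mu x}G_0^+(a,\mu)G_0^-(b,\mu)\dd\mu .
$$
The function $F$ is analytic for $a,b$ to the right of $\PP_0$. For real $a,b>1$ we can move $\Gamma_1$ back to $\R$. When $x\ge0$, the residues at $i\mu=\theta_ja^{1/N}$, where $\psi(\mu)=-a$, give by \eqref{pf} and \eqref{prod}
$$
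F(a,b)=\sum_{m=0}^{\#J}\beta_{-m}\frac{b^{\frac{\#J-m}N}}{b-a}\,a^{\frac{m+1-\#J}N}\sum_{j\in J}A_j\theta_j^{m+1}e^{-\theta_ja^{1/N}x}.
$$
This identity extends to the contours by analytic continuation.

\textbf{Step 3.} The integral in $b$ is computed by the classical formula
$$
\frac1{2\pi i}\int_{\PP_0+1}\frac{e^{ub}b^{1-\beta}}{b-a}\dd b=u^{\beta-1}E_{1,\beta}(ua),\qquad\beta=\frac{m+\#K}N .
$$
We then collapse the contour of $a$ onto the negative axis. This is allowed because, to the left of $\PP_0$, $E_{1,\beta}(ua)$ grows at most polynomially and $|e^{sa}|\le Ce^{-c|a|^{1-1/N}}$. For $N\ge3$ this decay dominates $e^{x|a|^{1/N}}$, and for $N=2$ the factor $e^{-a^{1/2}x}$ is bounded. The singularity at $a=0$ is integrable. Substituting $a=\xi^Ne^{\pm i\pi}$ on the two sides of the cut yields \eqref{CL}.

Finally, for real $a,b$, $F$ is the inverse Fourier transform of $\prod_J(a^{1/N}-i\mu\theta_j)^{-1}\prod_K(b^{1/N}-i\mu\theta_k)^{-1}$. It is unchanged when $(x,a,b,\theta,J,K)$ is replaced by $(-x,b,a,-\theta,K,J)$. The same computation thus gives the case $x\le0$.
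\end{proof}

\begin{ex}
Cases $N=2$ and $N=4$. As for every even $N$, $\rho=1/2$. The error in each $L^q$ is of exact order $n^{-1}(s(1-s))^{-3/2}$, and the sum in Corollary~\ref{c-par} is of exact order $n^{-1/2}$. For $N=4$ the total variation of the sampled path law is $\|p_1\|_1^n$, which grows exponentially, whereas that of $(T_n,X(1))$ stays bounded.
\end{ex}

\begin{ex}
Case $N=3$. Here $\rho=1/3$ for $\kappa_3=1$ and $\rho=2/3$ for $\kappa_3=-1$. The sampled densities converge to those of Theorem~\ref{th-int} in $L^q$ exactly when $q>4/3$. The error is of exact order $n^{-1/2}$ in the supremum norm and $n^{-1/6}$ in $L^2$. No function $f(s,\cdot)$ is integrable.
\end{ex}

\section{Appendix}\label{s-app}

\begin{proof}[Proof of Lemma~\ref{l-Phi}]
By \eqref{ell} and \eqref{sum},
$$
\log\chi_h(\lambda+(\mu r)^\alpha)=\log\min(|\lambda|+|\mu|^\alpha,1/h)+O(1+|\log|r||).
$$
Integrating against $\omega$, whose integral is the real number $\rho$, gives \eqref{Pa}. By \eqref{chi} and \eqref{sum},
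$$
|\partial_\lambda\log\Phi_h|\le C\int_0^\infty\frac{\br r^{-2}\dd r}{|\lambda|+|\mu|^\alpha r^\alpha},\qquad
|\partial_\mu\log\Phi_h|\le\frac C{|\mu|}\int_0^\infty\frac{|\mu|^\alpha r^\alpha}{|\lambda|+|\mu|^\alpha r^\alpha}\,\frac{\mathrm dr}{r^2}.
$$
Since $\alpha>1$, the substitution $r=|\lambda|^{1/\alpha}r'/|\mu|$ gives \eqref{Pb}. Finally, \eqref{ell} gives $|\partial_\lambda D_h|\le Ch$ and
\[
|\partial_\mu\partial_\lambda D_h|\le\frac{Ch}{|\mu|}\int_0^\infty\frac{h|\mu|^\alpha r^\alpha}{1+h|\mu|^\alpha r^\alpha}\,\frac{\mathrm dr}{r^2}\le Ch^{1+1/\alpha}.\qedhere
\]
\end{proof}

\begin{lem}\label{l-osc}
Consider the dispersive case. Let $R\ge1$, $v\ge0$ and $\hat g=be^{-v\psi}$, where $b=O_1(1)$ is supported in $R/2\le|\mu|\le2R$, or only in $|\mu|\le2R$ if $v=0$. Then, for $1\le q\le\infty$,
$$
\|g\|_q\le CR^{1-1/q}(1+vR^\alpha)^{1/q-1/2}.
$$
\end{lem}

\begin{proof}
We use van der Corput's lemma \cite[Chap.~VIII]{stein}: if the real phase $\phi$ satisfies $|\phi''|\ge A$ on an interval containing the support of $b$, then $|\int e^{i\phi}b|\le CA^{-1/2}(\|b\|_\infty+\|b'\|_1)$. On each half of the support we have $A\asymp vR^{\alpha-2}$. Together with the trivial bound, this gives $\|g\|_\infty\le CR(1+vR^\alpha)^{-1/2}$.

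On the annulus, $\|\hat g\|_2\le CR^{1/2}$ and $\|\hat g'\|_2\le CR^{-1/2}(1+vR^\alpha)$. The variant with $v=0$ is needed, and asserted, only for $R=1$, where these bounds also hold. By \eqref{carl}, $\|g\|_1\le C(1+vR^\alpha)^{1/2}$. We conclude with $\|g\|_q\le\|g\|_1^{1/q}\|g\|_\infty^{1-1/q}$.
\end{proof}

\end{document}
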